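\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Indinf}{\mathrm{Indinf}}
\newcommand{\Defres}{\mathrm{Defres}}
\newcommand{\dom}{\backslash}
\newcommand{\sur}{\overline}
\newcommand{\ls}[2]{{}^{#1}\!#2}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf A direct proof of a closed formula}
\smallskip
\centerline{\Large\bf for simple biset functors}
\vspace{1cm}

\begin{footnotesize}
{\bf Abstract:} Bouc, Stancu and Th\'evenaz expressed the evaluation of a simple biset functor $S_{H,V}$ at a finite group $G$ as a direct sum of images of relative traces, provided that all sections of $G$ with quotient isomorphic to $H$ are minimal. We give a short proof of this formula which uses only the definitions. The isomorphism is given by deflation-restriction. The same argument yields their two theorems on arbitrary groups.

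\bigskip

{\bf AMS Subject Classification:} 19A22, 20C20.\par
{\bf Key words:} biset, simple functor, minimal section, relative trace.
\end{footnotesize}

\section{Introduction}

Fix a field $k$. A \emph{biset functor} $F$ assigns a $k$-vector space $F(G)$ to each finite group $G$, and a linear map $F(X):F(K)\to F(G)$ to each isomorphism class of finite $(G,K)$-bisets $X$. It takes disjoint unions to sums, products $X\circ Y=X\times_KY$ to composites, and the $(G,G)$-biset $G$ to the identity. The simple biset functors were classified by Bouc~\cite{Bo1}. Each of them is written $S_{H,V}$, where $H$ is a group of least order on which it is non-zero and the $k\Out(H)$-module $V$ is its value at~$H$.

The values at other groups are difficult to compute. Explicit formulas for simple Mackey functors and inflation functors go back to Th\'evenaz and Webb (Proposition~8.8 in~\cite{TW}) and to Webb (Theorem~2.6 in~\cite{We}). For biset functors, Bouc described $S_{H,V}(G)$ as the image of a linear map (Theorem~4.3.20 in~\cite{Bo2}). Bouc, Stancu and Th\'evenaz then proved that, if every section $(T,S)$ of $G$ with $T/S\cong H$ is minimal,
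$$S_{H,V}(G)\;\cong\;\bigoplus_{(T,S)}\Tr_1^{N_G(T,S)/T}(V)\,,$$
the sum being over these sections up to conjugation (Theorem~6.1 in~\cite{BST2}). The purpose of this note is to give a simpler proof of that theorem.

The proof in~\cite{BST2} presents $S_{H,V}$ as a quotient $\sur L_{H,V}/\sur J_{H,V}$. It uses a basis theorem from~\cite{BST1} to decompose $\sur L_{H,V}(G)$ into spaces of coinvariants, and defines a map on each of them. It then compares the kernel of the resulting map with $\sur J_{H,V}(G)$, by means of the description of $\sur J_{H,V}$ in~\cite{BST1} and the generalized Mackey formula of~\cite{BT}. None of these tools is needed here. The isomorphism is deflation-restriction, which is already defined on $S_{H,V}(G)$, so no presentation is required and nothing has to be checked to pass to a quotient. A single count of the points in an orbit (Lemma~\ref{transitive}) gives both the injectivity of this map and its image. No outside result is used.

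The underlying ideas have the following sources. Lemma~\ref{transitive} is a case of Bouc's factorization of transitive bisets (Lemma~2.3.26 in~\cite{Bo2}), and Lemma~\ref{onto-into} is a form of his description of the evaluation as an image. We prove both directly. Section~3 of~\cite{BST2} composes induction-inflation with deflation-restriction to detect non-zero evaluations. The fact that non-conjugate minimal sections do not interact comes from Section~5 of the same paper. A related computation with double cosets appears in Section~4 of~\cite{Bo3}, where $|G|$ is assumed invertible.

Section~2 contains the two lemmas just mentioned, Section~3 treats minimal sections, and the formula follows in Section~4. In Section~5, which is not needed for the formula, we recover the other two theorems of~\cite{BST2}.

\section{Preliminaries}

Throughout, $G$ is a finite group and $F=S_{H,V}$. We use only what this notation means: $F$ is simple, $F(H)=V\neq0$, and $F$ vanishes on groups of order less than $|H|$.

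A \emph{section} of $G$ is a pair $(T,S)$ with $S\trianglelefteq T\leq G$. It defines the $(G,T/S)$-biset $\Indinf_{T/S}^G=G/S$ and the $(T/S,G)$-biset $\Defres_{T/S}^G=S\dom G$. A group isomorphism $\sigma:K\to L$ defines the $(L,K)$-biset $\Iso_\sigma$, which is the set $L$ with $K$ acting on the right through~$\sigma$. The same symbols denote the images of these bisets under~$F$. For $g\in G$, we write $\ls gT=gTg^{-1}$, and $c_g:T/S\to\ls gT/\ls gS$ is conjugation by~$g$. An action is \emph{regular} if it is free and transitive.

\begin{lemma}\label{transitive}
Let $K$ be a group of order $|H|$.
\begin{enumerate}
\item A transitive $(G,K)$-biset $X$ with $F(X)\neq0$ is isomorphic to $\Indinf_{T/S}^G\circ\Iso_\sigma$, for some section $(T,S)$ of $G$ and some isomorphism $\sigma:K\to T/S$.
\item A transitive $(K,G)$-biset $X$ with $F(X)\neq0$ is isomorphic to $\Iso_\sigma\circ\Defres_{T/S}^G$, for some section $(T,S)$ of $G$ and some isomorphism $\sigma:T/S\to K$.
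\end{enumerate}
In both cases any conjugate of $(T,S)$ may be used instead. If moreover $|G|=|H|$, then $G$ and $K$ both act regularly on~$X$.
\end{lemma}

\begin{proof}
For (1), choose $x\in X$. Let $S\leq G$ be the stabilizer of the point $x$, and let $T\leq G$ be the stabilizer of the orbit $Y=xK$. Since the two actions commute, $S$ is the kernel of the action of $T$ on~$Y$. So $(T,S)$ is a section and $Y$ is a $(T/S,K)$-biset. The set $X$ is the disjoint union of the translates $gY$, for $gT\in G/T$, and therefore $(gS,y)\mapsto gy$ is an isomorphism of bisets
$$\Indinf_{T/S}^G\circ Y\;\cong\;X\,.$$
Thus the non-zero map $F(X)$ factors through $F(T/S)$, whence
$$|H|\;\leq\;|T/S|\;=\;|Tx|\;\leq\;|Y|\;\leq\;|K|\;=\;|H|\,.$$
Equality holds throughout, so $T/S$ and $K$ both act regularly on~$Y$. The rule $xa=\sigma(a)x$ then defines an isomorphism $\sigma:K\to T/S$, and $Y\cong\Iso_\sigma$. Replacing $x$ by $gx$ replaces $(T,S)$ by $(\ls gT,\ls gS)$. If $|G|=|H|$, then $T=G$ and $X=Y$. For (2), exchange left and right.
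\end{proof}

Let $\Sigma_H(G)$ be the set of sections $(T,S)$ of $G$ with $T/S\cong H$, and let $\mathcal R$ be a set of representatives of its conjugacy classes. Consider the maps
$$\bigoplus_{(T,S)\in\mathcal R}F(T/S)\;\xrightarrow{\ \iota\ }\;F(G)\;\xrightarrow{\ \rho\ }\;\bigoplus_{(T,S)\in\mathcal R}F(T/S)$$
with components $\Indinf_{T/S}^G$ and $\Defres_{T/S}^G$ respectively.

\begin{lemma}\label{onto-into}
The map $\iota$ is surjective and the map $\rho$ is injective.
\end{lemma}

\begin{proof}
Since $F$ is simple, it is generated by any non-zero element $u$ of any evaluation $F(K)$. This means that, for every $L$, the space $F(L)$ is spanned by the elements $F(X)u$, where $X$ runs over the transitive $(L,K)$-bisets.

Take $K=H$ and $L=G$. By part (1) of Lemma~\ref{transitive}, every $F(X)u$ lies in the image of $\iota$, so $\iota$ is surjective. Now take $K=G$ and $L=H$. As $F(H)\neq0$, some $F(X)u$ is non-zero. By part (2), $\rho(u)\neq0$.
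\end{proof}

\section{Minimal sections}

A section $(T,S)$ is \emph{minimal} if $T$ is the only subgroup $U\leq T$ such that $US=T$. This is the notion used in~\cite{BST2}, where sections are ordered so that those below $(T,S)$ are the pairs $(U,U\cap S)$ with $US=T$.

Let $N_G(T,S)$ be the subgroup of elements normalizing both $T$ and $S$, and put $\sur N_G(T,S)=N_G(T,S)/T$. An element $g\in N_G(T,S)$ acts on $F(T/S)$ by $\Iso_{c_g}$. The map $tS\mapsto tgS$ identifies this biset with the $(T/S,T/S)$-biset $Tg/S$, which depends only on the coset $Tg$. So $\sur N_G(T,S)$ acts on $F(T/S)$, and the \emph{relative trace} is the endomorphism
$$\Tr_1^{\sur N_G(T,S)}=\sum_{Tg\in\sur N_G(T,S)}F(Tg/S)\,.$$

\begin{lemma}\label{diagonal}
Let $(B,A),(T,S)\in\mathcal R$ be minimal. Then, as maps from $F(T/S)$ to $F(B/A)$,
$$\Defres_{B/A}^G\circ\Indinf_{T/S}^G=
\begin{cases}
\Tr_1^{\sur N_G(T,S)}&\text{if }(B,A)=(T,S),\\
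0&\text{otherwise.}
\end{cases}$$
\end{lemma}

\begin{proof}
The composite is the image under $F$ of the $(B/A,T/S)$-biset $A\dom G/S$. The orbits of this biset are the sets $X_g=A\dom BgT/S$, one for each double coset $BgT$. Put $U=B\cap\ls gT$. Then
\begin{align*}
B/A\text{ is transitive on }X_g&\iff BgS=BgT\iff U\,\ls gS=\ls gT\,,\\
T/S\text{ is transitive on }X_g&\iff AgT=BgT\iff AU=B\,.
\end{align*}
Suppose that $F(X_g)\neq0$. By Lemma~\ref{transitive}, both actions on $X_g$ are regular, so minimality gives $B=U=\ls gT$. The subgroup $\ls gS$ of $B$ fixes the point $AgS$, and $B/A$ acts freely, so $\ls gS\leq A$. Both subgroups have index $|H|$ in $B$, hence $(B,A)=(\ls gT,\ls gS)$.

By the choice of $\mathcal R$, it follows that $(B,A)=(T,S)$ and $g\in N_G(T,S)$. The orbits $X_g$ with $g\in N_G(T,S)$ are exactly the bisets $Tg/S$, and their sum gives the relative trace.
\end{proof}

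\section{The closed formula}

For each $(T,S)\in\Sigma_H(G)$, choose an isomorphism $\sigma_{T/S}:H\to T/S$ and use $\Iso_{\sigma_{T/S}}$ to identify $V$ with $F(T/S)$. Then $g\in N_G(T,S)$ acts on $V$ through the class of $\sigma_{T/S}^{-1}\,c_g\,\sigma_{T/S}$ in $\Out(H)$, as in~\cite{BST2}.

\begin{theorem}[Theorem~6.1 in~\cite{BST2}]\label{formula}
Suppose that all sections in $\Sigma_H(G)$ are minimal. Then $\rho$ induces an isomorphism
$$S_{H,V}(G)\;\xrightarrow{\ \sim\ }\;\bigoplus_{(T,S)\in\mathcal R}\Tr_1^{\sur N_G(T,S)}(V)\,,$$
which sends $\Indinf_{T/S}^G(v)$ to the element $\Tr_1^{\sur N_G(T,S)}(v)$ of the summand indexed by $(T,S)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{onto-into}, $\rho$ maps $F(G)$ isomorphically onto the image of $\rho\iota$. By Lemma~\ref{diagonal}, $\rho\iota$ is the direct sum of the relative traces.
\end{proof}

The map $\sur\tau$ of~\cite{BST2} is defined by the same values on the generators $\Indinf_{T/S}^G(v)$. So the isomorphism above is $\sur\tau$ itself.

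\begin{corollary}
Under the same assumption, $S_{H,V}(G)$ vanishes exactly when $\Tr_1^{\sur N_G(T,S)}(V)=0$ for all $(T,S)\in\mathcal R$.
\end{corollary}

\section{The case of an arbitrary group}

We now drop the assumption on $G$. Let $\mathcal R^{\min}$ be the set of minimal sections in~$\mathcal R$, and let $S_{H,V}(G)^{\min}$ be the sum of the images of $\Indinf_{T/S}^G$ over all minimal $(T,S)\in\Sigma_H(G)$. It is enough to sum over $\mathcal R^{\min}$, because right multiplication by $g^{-1}$ is an isomorphism of bisets $\Indinf_{T/S}^G\cong\Indinf_{\ls gT/\ls gS}^G\circ\Iso_{c_g}$.

\begin{theorem}[Theorem~5.2 in~\cite{BST2}]
The components of $\rho$ indexed by $\mathcal R^{\min}$ induce a surjection
$$S_{H,V}(G)^{\min}\longrightarrow\bigoplus_{(T,S)\in\mathcal R^{\min}}\Tr_1^{\sur N_G(T,S)}(V)\,.$$
\end{theorem}

\begin{proof}
Keep only the summands indexed by $\mathcal R^{\min}$ in the source of $\iota$ and in the target of~$\rho$. The image of $\iota$ becomes $S_{H,V}(G)^{\min}$, and $\rho\iota$ becomes the direct sum of the relative traces, by Lemma~\ref{diagonal}.
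\end{proof}

Two sections $(B,A)$ and $(T,S)$ are \emph{linked} if $U=B\cap T$ satisfies $AU=B$, $US=T$ and $U\cap A=U\cap S$. The linking then induces the isomorphism $T/S\to B/A$ given by $uS\mapsto uA$ for $u\in U$.

\begin{theorem}[Theorem~4.1 in~\cite{BST2}]
The evaluation $S_{H,V}(G)$ vanishes if and only if, for all $(B,A),(T,S)\in\Sigma_H(G)$, the element
$$\sum_g\sigma_{B/A}^{-1}\,\phi_g\,c_g\,\sigma_{T/S}\;\in\;k\Out(H)$$
annihilates $V$. Here $g$ runs over representatives of the double cosets $BgT$ for which $(B,A)$ is linked to $(\ls gT,\ls gS)$, and $\phi_g:\ls gT/\ls gS\to B/A$ is induced by the linking.
\end{theorem}

\begin{proof}
By Lemma~\ref{onto-into}, $F(G)=0$ if and only if all the maps
$$\Defres_{B/A}^G\circ\Indinf_{T/S}^G=\sum_{BgT}F(X_g)$$
are zero, with $X_g$ and $U=B\cap\ls gT$ as in the proof of Lemma~\ref{diagonal}. Only orbits on which both actions are regular contribute, by Lemma~\ref{transitive}. We saw, without using minimality, that both actions are transitive exactly when $AU=B$ and $U\,\ls gS=\ls gT$. The stabilizer of $AgS$ is $A(B\cap\ls gS)$ in $B$ and $(g^{-1}Ag\cap T)S$ in~$T$, so both are free exactly when $U\cap A=U\cap\ls gS$. Together these conditions say that $(B,A)$ and $(\ls gT,\ls gS)$ are linked. In that case $u\cdot AgS=AgS\cdot g^{-1}ug$ for all $u\in U$, so $X_g\cong\Iso_{\phi_gc_g}$.
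\end{proof}

\end{document}
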